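\documentclass[12pt]{iopart}

\usepackage{iopams}

\def\V{{\cal V}}
\def\R{\mathbb{R}}
\def\K{{\cal K}}
\def\Ld{{\cal L}}
\def\Fr{{\cal R}}
\def\trc{\mathop{\rm tr}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\hull{\mathop{\rm hull}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\em Proof.\/}\hspace{3mm}}
\def\fin{\hfill \rule{2.5mm}{2.5mm}\par\medskip}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}
\title{Trapped surfaces and vector fields: a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A timelike Killing vector excludes closed trapped submanifolds through the first variation of volume. We prove that this mechanism is the only one. For $2\le d\le D-2$, a stably causal spacetime of dimension $D$ contains no closed future trapped immersed $d$-submanifold if and only if it admits future timelike vector fields that shrink spacelike $d$-volumes at an arbitrarily small relative rate. We also give a version without causality assumptions and a localized version. No field equations or energy conditions are used. As an application, every neighbourhood of a closed contracting hypersurface contains closed trapped surfaces.
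\end{abstract}

\vspace{1cm}
Closed trapped surfaces are the usual quasi-local sign of strong gravity. They are the starting hypothesis of Penrose's singularity theorem \cite{P}, they underlie many attempts to locate a black hole without reference to infinity \cite{BD,BS}, and their analogues of higher codimension obey singularity theorems of their own \cite{GS}. It is thus a basic problem to decide whether a given spacetime, or a region of it, contains any.

The standard way of showing that it does not is due to Mars and Senovilla \cite{MS}. The flow of a future timelike vector field reduces the volume of a closed future trapped submanifold, so that none can exist if the field is Killing. The argument extends to causal vector fields that do not decrease volumes, see \cite[Lemma 4.1]{BS} and \cite[Theorem 1]{ARS}. More recently, Dotti has derived obstructions from foliations by spacelike or null hypersurfaces with a partial convexity property \cite{D1,D2}. These are all sufficient conditions for non-existence, and we know of no earlier converse.

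In this letter we turn the theorem of \cite{MS} into an equivalence. A stably causal spacetime is free of closed future trapped $d$-submanifolds {\em if and only if}, on each compact set of spacelike $d$-planes $P$ and for each $\varepsilon>0$, some future timelike vector field satisfies $\trc_P\nabla\xi>-\varepsilon|\xi|$. The precise statement is Theorem \ref{main}. The new implication is an existence theorem: when such fields are missing, we construct a smooth closed trapped submanifold. The result holds in every dimension $D$ for $2\le d\le D-2$, and so includes surfaces in four-dimensional spacetimes.

Let $(\V,g)$ be a smooth time-oriented Lorentzian manifold of dimension $D$ and signature $(-,+,\dots,+)$, and fix $d$ with $2\le d\le D-2$. We choose a unit future timelike vector field $u$, and measure norms and distances with the Riemannian metric $g+2u\otimes u$. A dot denotes the $g$-scalar product. Submanifolds are smooth and {\em immersed}, and `closed' means compact and boundaryless. As in \cite{MS}, the mean curvature vector $H$ is the trace of $K(v,w)=-(\nabla_vw)^\perp$. We use the following terms.
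\begin{enumerate}
\item A spacelike submanifold is {\em trapped} at a point if $H$ is future timelike there, and {\em trapped} if this holds at all its points.
\item A {\em plane} is a spacelike $d$-dimensional subspace $P$ of a tangent space, and $Y$ is the bundle of all planes. For an orthonormal basis $e_A$ of $P$ we put $\Pi_P=\sum_A e_A\otimes e_A$ and $\trc_PB=\sum_AB(e_A,e_A)$.
\item A {\em trapped pair} $(P,H)$ is a plane and a future timelike vector orthogonal to it.
\item A {\em sheet} is any spacelike immersion $X:\Sigma\to\V$ of a closed $d$-manifold. Its {\em lift} $\hat X:\Sigma\to Y$ assigns to each point its tangent plane.
\end{enumerate}
{\bf Remarks}
\begin{itemize}
\item Reversing the time orientation gives the corresponding statements on past trapping.
\item Orientability plays no role, as one can pass to a double cover. If $2d<D$, a generic small perturbation of a closed trapped submanifold is trapped and imbedded, so our results then hold for imbedded submanifolds too. For $d=2$, $D=4$, finitely many transverse double points may remain.
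\end{itemize}

For any sheet, with volume element $\eta$ and tangent planes $P$, and any vector field $\xi$, the first variation formula reads \cite{MS}
\be
\int_\Sigma\left(\trc_P\nabla\xi-\xi\cdot H\right)\eta=0 . \label{var}
\ee
If (\ref{var}) gives no obstruction, the Hahn--Banach theorem yields a measure on $Y$ that is trapped on average. This step is modelled on Sullivan's alternative between cycles and forms \cite{Su}; compare also White's Riemannian alternative between stationary varifolds and isoperimetric inequalities \cite{W1}. The real problem is to pass from the measure to a smooth submanifold, and we proceed as follows. Proposition \ref{glue} joins many sheets by small catenoidal necks, through which they cancel the unwanted part of each other's mean curvature. Proposition \ref{alt} shows that, on certain open sets, only a weakly differentiable causal vector field can prevent this. Lemmas \ref{concave} and \ref{vanish} show that our measure lies in such an open set and rules out such a field. The use of necks comes from doubling constructions for minimal surfaces \cite{KY}, and closing up a surface by matching a measure on pieces is an idea used by Kahn and Markovic \cite{KM}.

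We begin with a fact about flat spacetime.

\begin{lemma}
\label{flat}
Let $b$ assign smoothly to each spacelike $d$-dimensional subspace $P$ of Minkowski space a vector $b(P)\perp P$. If $\int b(P)\cdot H\,\eta=0$ for every sheet, then $b(P)=\xi^\perp$ for a constant vector $\xi$.
\end{lemma}
\proof Let $W$ be a spacelike subspace of dimension $d+1$, and put $f(n)=b(W\cap n^\perp)\cdot n$ for unit $n\in W$. For a strictly convex hypersurface of $W$ with support function $h$, the hypothesis says that $\int_{S^d}f\,\sigma_{d-1}(\nabla^2h+hI)=0$, where $\sigma_{d-1}$ is the elementary symmetric function. Linearizing at $h=1$ gives $(d-1)(\Delta+d)f=0$. Hence $f$ is the restriction of a linear function.

Next consider graphs $h=h^jn_j$ over a plane $P_0$, where $n_j$ is a basis of $P_0^\perp$, and put $b_j(Dh)=b\cdot n_j$. A small piece of any graph can be completed to a sheet. Therefore the Lagrangian $\sqrt{\gamma}\,\gamma^{AB}b_j\,\partial_A\partial_Bh^j$, with $\gamma$ the induced metric, has identically vanishing Euler--Lagrange expression. Where $Dh=0$, the third order terms of that expression are $(\partial b_i/\partial h^j_C-\partial b_j/\partial h^i_C)\,\partial_C\Delta h^j$. So the bracket vanishes.

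Now fix a spacelike subspace $Q$ of dimension $d-1$. On the de Sitter space of unit spacelike vectors $T\perp Q$, consider the one-form $\omega=b(Q\oplus\R T)\cdot dT$. By the second paragraph $\omega$ is closed. By the first, $\omega(T')$ is a combination of $\cos\theta$ and $\sin\theta$ along each circle $T(\theta)$ cut out by a spacelike 2-plane. These circles generate the first homology, so $\omega=d\varphi$. We can take $\varphi$ odd, because $\omega$ changes sign under $T\mapsto-T$. The extension of $\varphi$ that is homogeneous of degree one is then linear on every spacelike 2-plane in $Q^\perp$.

A smooth function on the spacelike vectors of a Lorentzian space of dimension at least three is linear if it is linear on every spacelike 2-plane. Indeed, its Hessian vanishes on an open set of directions at each point, and its domain is connected. Thus there is a vector $\xi_Q$ with $b(P)\cdot n=\xi_Q\cdot n$ whenever $P\supset Q$ and $n\perp P$.

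For spacelike $n$, it follows that $b(P)\cdot n$ does not change when one basis vector of $P$ is moved within $n^\perp$. These motions span the tangent spaces of the connected manifold of planes in $n^\perp$, so $b(P)\cdot n$ depends only on $n$. This function of $n$ is linear on each spacelike 2-plane, since any such 2-plane is orthogonal to some $Q$. It therefore equals $\xi\cdot n$. Finally, spacelike vectors span $P^\perp$.\fin

We return to a general spacetime. A {\em family} is a finite list of components, each consisting of
\begin{itemize}
\item sheets $X_a:\Sigma\to\V$, depending smoothly on $a$ in an open subset of a Euclidean space, such that $a\mapsto\hat X_a(y)$ is a submersion into $Y$ for every $y\in\Sigma$;
\item a smooth weight $w(a)\ge0$ of compact support;
\item normal fields $F_a$, smooth in $(a,y)$, such that $H_a-F_a$ is everywhere future timelike.
\end{itemize}
Fix a volume element on $Y$. The images of $w\,\eta_a\,da$ and $F_aw\,\eta_a\,da$ under $(a,y)\mapsto\hat X_a(y)$, summed over the components, are a smooth function $\rho$ and a smooth normal field $J$ on $Y$, both of compact support. We call $J$ the {\em force} of the family. The {\em loaded set} $\Ld$ is the closure of the image of $\{wF\neq0\}$. The {\em free set} $\Fr$ is the image of the interior of $\{w>0,F=0\}$, and is open. Families can be added, and multiplied by positive numbers.

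Every sheet with such a field $F$ belongs to a component. To see this, compose it with the flows of finitely many vector fields whose lifts span the tangent spaces of $Y$ along $\hat X$, transport $F$ and project it normally, and concentrate $w$ near the identity.

\begin{prop}
\label{glue}
Suppose that a family has $J=0$ and $\Ld\subset\Fr$. Then every open set $N\subset\V$ containing the base point of a plane of $\Fr$ is met by a closed trapped $d$-submanifold.
\end{prop}
\proof {\em Labels.} The normal space of a plane has a basis of unit spacelike vectors. Using local frames and a partition of unity, we find finitely many unit spacelike normal fields $e_\alpha$ on open sets $Y_\alpha\subset\Fr$, and linear forms $f_\alpha$ on the normal bundle with compact supports $C_\alpha\subset Y_\alpha$, such that $F=\sum f_\alpha(F)e_\alpha$ for $a\in\supp w$. A label is a pair $\beta=(\alpha,\pm)$, and $\bar\beta=(\alpha,\mp)$ is its opposite. Put $e_\beta=\pm e_\alpha$ and $f_\beta=\max(\pm f_\alpha(F),0)$. Then $F=\sum f_\beta e_\beta$. Since $J=0$, the measures $f_\beta w\,\eta_a\,da$ and $f_{\bar\beta}w\,\eta_a\,da$, summed over the components, have the same image in $Y$.

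Fix compact neighbourhoods $C'_\alpha\subset Y_\alpha$ of $C_\alpha$. Fix $\kappa>0$ such that all vectors within $3\kappa$ of a value of $H-F$ are future timelike. Let $\psi\ge0$ be a smooth radial function on $\R^d$ of integral one, supported in $1/2<r<1$, and put $\psi_R=R^{-d}\psi(\cdot/R)$.

{\em Sites.} We mark labelled points $y_i\in\Sigma$, called sites, with spacing of order $s$. The scale $s$ is chosen last, and $o(\cdot)$ refers to $s\to0$. The induced distance from $y_i$ is denoted by $r_i$. Sites are of two kinds.

Cover each $C'_\alpha$ by the images of finitely many boxes $B\times Q$, where $B$ is a ball of parameters and $Q$ a coordinate cube in $\Sigma$. We require the closed boxes to lie in the interior of $\{w>0,F=0\}$ and to lift into $Y_\alpha$. Divide the weights among copies of the components, so that each copy is in charge of at most one box and one sign, hence of one label $\beta$. Choose $R_0>1$ with $|\psi_{R_0}e_\beta|<\kappa$ on all boxes. In $Q$ place a lattice of {\em optional} sites with label $\beta$ and spacing a fixed multiple of $s$, so that the balls of radius $R_0s$ around them are disjoint. These sites are available only for $a\in B$. Let $\zeta(a)\in[0,1]$ be continuous and positive exactly on $B$. The measure $s^d\sum\delta_{y_i}$ tends to a positive density on $Q$. Multiply this by $\zeta w\,da$, take the image in $Y$, and sum over the boxes with label $\beta$. The result is a continuous function $q^\infty_\beta$, and there is $q_0>0$ with $q^\infty_\beta\geq2q_0$ on $C'_\alpha$ for all labels.

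Let $\delta>0$ be small. Split $w$ further by a fine partition of unity in $a$, and triangulate $\Sigma$ finely. For each piece of $w$ we then find densities $\mu_\beta\ge0$ on $\Sigma$, independent of $a$, which have a constant rational value in the coordinates of each simplex and satisfy
$$
(f_\beta-\delta)\,\eta_a\le\mu_\beta\le f_\beta\,\eta_a .
$$
In each simplex realize these values as the densities of disjoint periodic point sets, lying in the interiors of common cubic period cells. Scale them by $s$ and keep the cells contained in the simplex. These are the {\em compulsory} sites. For small $s$ they stay a fixed distance away from the available optional ones. There is $c\in(0,1)$ such that all available sites are at least $5cs$ apart.

A ball of radius $Rs$ meets $O(R^{d-1})$ discarded cells, and $\psi_R$ varies by $O(R^{-d-1})$ on a cell. Hence the sum of $\psi_R(r_i/s)$ over the compulsory sites with label $\beta$ is $f_\beta+O(\delta)+O(1/R)+o(1)$, uniformly, where only the constant in $O(1/R)$ depends on $\delta$. We take $\delta$ small and then $R$ large, so that for small $s$
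$$
\Big|\sum_{\rm compulsory}\psi_R(r_i/s)\,e_{\beta_i}-F\Big|<\kappa .
$$
Put $R_i=R$ for compulsory sites and $R_i=R_0$ for optional ones.

{\em Necks.} Declare {\em active} all compulsory sites and an arbitrary subset of the available optional ones. Let $\Phi_R$ be the compactly supported radial solution of $-\Delta\Phi_R=\psi_c-\psi_R$ on $\R^d$, which is constant near the origin. Deform $X_a$ by the exponential of the normal field
$$
\sum_{\rm active}s^2\,\Phi_{R_i}(r_i/s)\,e_{\beta_i} .
$$
This field and its first two derivatives along $\Sigma$ are $O(s^2)$, $O(s)$ and $O(1)$. The same holds after differentiating in $a$. The mean curvature therefore changes by minus the Laplacian of the field, up to $o(1)$, and the new sheet $X'$ has
\be
H'=H-F+\sum_{\rm active}\psi_c(r_i/s)\,e_{\beta_i}+{\cal E},\qquad |{\cal E}|\le\kappa+o(1). \label{bumps}
\ee
Thus $X'$ is trapped outside the balls $r_i\le cs$. We shall replace each of these balls by half a neck.

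Define $r_0$ by $|S^{d-1}|\,r_0^{d-1}=s^d$. The catenoid in $\R^{d+1}$ with waist radius $r_0$ is the union of the graphs of $\pm\ell$, where
$$
\ell(r)=\int_{r_0}^r\left((t/r_0)^{2d-2}-1\right)^{-1/2}dt .
$$
Given $P\in C'_\alpha$, let $W=P\oplus\R e_\alpha$ and let $n$ be the future unit vector along the projection of $u$ to $W^\perp$. The {\em standard neck} at $(\alpha,P)$ is the image of the part $r\le cs$ of the catenoid in $W$ with axis $e_\alpha$ under the map $x\mapsto\exp(x-\frac12(x\cdot x)\,n)$. The metric induced on $W$ by this map is Euclidean up to $O(|x|^2)$, with first derivatives $O(|x|)$. The catenoid is minimal and its second fundamental form is $O(1/|x|)$. So the standard neck has mean curvature vector $d\,n+O(s)$, and is trapped. Its waist divides it into two halves, and we give the label $\beta$ to the half on the side of $-e_\beta$.

Let $G$ be the radial solution of $\Delta G=\psi_c$ on $\R^d\setminus\{0\}$ that vanishes for $r\ge c$, and put $\lambda=\ell(cs/2)+s^2G(c/2)$. Both $r_0$ and $\lambda$ are $o(s)$. For $r\le cs/2$ the radial derivative of $s^2G(r/s)$ is $-(r_0/r)^{d-1}$. Hence, for any fixed $c'\in(0,c/2)$, the function $-\lambda+s^2G(r/s)+\ell(r)$ and its first two derivatives are $o(s^2)$, $o(s)$ and $o(1)$ on $c's\le r\le cs/2$.

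For an active site with label $\beta$, let $P_i(a)$ be the parallel transport of the tangent plane of $X'$ at $y_i$ along the geodesic with initial velocity $\lambda e_\beta$, for unit time. Let $P\in C'_\alpha$ be any plane within distance $s^3$ of $P_i(a)$, and write $e=e_\beta(P)$. In normal coordinates at the base point of $P$, the sheet $X'$ near $y_i$ is the graph of $-\lambda e+h$ over the ball $r\le2cs$ of $P$. Here $|D^2h|\le C$ and, because $\lambda^2=o(s^2)$, we have $h(0)=o(s^2)$ and $Dh(0)=o(s)$. Replace it by the graph, over $r_0\le r\le 2cs$, of
\be
\chi\left[-\lambda e+h+s^2G(r/s)\,e\right]+(1-\chi)\left[-\ell e-\frac12(r^2+\ell^2)\,n\right]. \label{interp}
\ee
The cutoff $\chi(r)\in[0,1]$ vanishes for $r\le c's$, equals one for $r\ge cs/2$, and is logarithmic: $r|\chi'|+r^2|\chi''|\le C/\log(c/2c')$.

For $r\le c's$ this is the half with label $\beta$ of the standard neck, and for $r\ge cs$ it is $X'$. In between, slopes are $O(s)$ and Hessians are bounded, so the mean curvature is minus the Laplacian of (\ref{interp}) up to $o(1)$. The term with $G$ removes the bump in (\ref{bumps}). Where $\chi$ varies, the two brackets differ by $O(r^2)+o(s^2)$ and their gradients by $O(r)+o(s)$, with constants in $O(\cdot)$ independent of $c'$. The mean curvature is therefore
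$$
\chi\,(H-F+{\cal E})+(1-\chi)\,d\,n+O\left(1/\log(c/2c')\right)+o(1).
$$
The first two terms range in a compact set of future timelike vectors that does not depend on $c'$. Taking $c'$ small and then $s$ small, we obtain a compact trapped {\em piece} whose boundary components are waists of standard necks.

{\em Matching.} The plane $P_i(a)$ does not depend on which other optional sites are active. As $s\to0$, the map $a\mapsto P_i(a)$ approaches the submersion $a\mapsto\hat X_a(y_i)$ in $C^1$, uniformly in $i$. So the images of $w\,da$ under the two maps have uniformly close densities, and likewise for $\zeta w\,da$. Summing over the sites with label $\beta$ in all components, set
$$
n_\beta=s^d\sum_{\rm compulsory}(P_i)_*(w\,da),\qquad q_\beta=s^d\sum_{\rm optional}(P_i)_*(\zeta w\,da).
$$
These are Riemann sums, and converge uniformly to the image of $\mu_\beta\,w\,da$ and to $q^\infty_\beta$. Consequently $|n_\beta-n_{\bar\beta}|\le\delta\max\rho+o(1)$. We may assume that $\delta$ was chosen with $\delta\max\rho<q_0$. For small $s$, the functions $n_\beta$ are then supported in $C'_\alpha$, and $|n_\beta-n_{\bar\beta}|<q_\beta$ there.

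Distribute $a$ according to $w\,da$, and activate each optional site independently with probability $\zeta(a)\,(n_{\bar\beta}-n_\beta)_+/q_\beta$, evaluated at $P_i(a)$. The expected density of the active planes with label $\beta$ is $s^{-d}\max(n_\beta,n_{\bar\beta})$, which is {\em the same for opposite labels}.

Divide each $C'_\alpha$ into finitely many Borel cells of diameter less than $s^3$, and use a single plane $P$ for each cell in (\ref{interp}). To each piece attach the integer vector that records, for each $\alpha$ and each cell, the number of halves with sign $+$ minus the number with sign $-$. The integral of this vector is zero. Sort the pieces into types according to this vector and to whether their sheet meets a fixed open set $N'$. Here $N'$ has compact closure in $N$ and contains the given base point.

There are finitely many types. Those of positive measure satisfy a linear relation with positive real coefficients, and hence one with positive integer coefficients. Take that many copies of one piece of each such type, and join opposite halves along their waists. The result is a smooth closed trapped submanifold. It meets $N$, since each sheet lies within $O(s)$ of its piece and the sheets meeting $N'$ have positive measure.\fin

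The condition $\Ld\subset\Fr$ cannot be arranged in an arbitrary open set, and this leads to the following notion. Given an open set $U$, add to it all compact imbedded trapped $d$-discs with boundary in $U$. The new set is open, because such discs can be perturbed. Repeat the operation indefinitely and call the union $\hull(U)$. This is the smallest open set that contains $U$ and contains every such disc whose boundary it contains.

A {\em non-contracting field} will be a vector-valued Radon measure $\xi$, with future causal values, such that the distribution $\trc_P\nabla\xi$ is non-negative for every smooth local field of planes $P$.

\begin{prop}
\label{alt}
Let $U\neq\emptyset$ be an open set whose closure is compact and contained in $\Omega=\hull(U)$, and let $U'\subset\Omega$ be a neighbourhood of $\overline U$. Then either closed trapped $d$-submanifolds cover a dense subset of $\Omega$, or there is a non-contracting field on $\Omega$ that does not vanish identically on $U'$.
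\end{prop}
\proof All sheets and planes will lie in $\Omega$. Every plane is tangent to a small sheet that is trapped near the point of contact, and we may take $F=0$ near that point. By compactness there is a family with sheets in $U'$ whose free set contains all planes orthogonal to $u$ over $\overline U$. Let $J_0$ be its force and $\Ld_0$ its loaded set. Call a family {\em auxiliary} if $J=J_0$ and $\Ld\subset\Fr\cup\Ld_0$, and let ${\cal O}$ be the union of the free sets of all auxiliary families. Convex combinations of auxiliary families are auxiliary, so each compact subset of ${\cal O}$ lies in the free set of a single one.

(A) {\em If $C\subset{\cal O}$ is compact, and $J$ is supported in $C$ and sufficiently small in the uniform norm, then $J_0+J$ is the force of a family with $C\subset\Fr$ and $\Ld\subset\Fr\cup\Ld_0$.} Indeed, take an auxiliary family with $C\subset\Fr$, split it into two equal halves, and add $2J/\rho$ to $F$ in one of them.

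(B) {\em If a sheet is trapped wherever its tangent plane is not in ${\cal O}$, then its whole lift is in ${\cal O}$.} Choose $F$ vanishing near the points in question, and include the sheet in a family with loaded set $C\subset{\cal O}$ and force $J$. Add $\delta$ times this family to the one given by (A) for $-\delta J$, with $\delta$ small. The sum is auxiliary and its free set contains the planes in question.

(C) {\em ${\cal O}$ contains all planes over $\Omega$.} Let $\Omega'$ be the union of the sheets whose lifts lie in ${\cal O}$. This set is open. It contains $U$, as one sees from small spheres almost orthogonal to $u$.

Let such a sheet be tangent to $P$ at $x$, let $n\perp P$ be a future unit timelike vector, and let $P'$ be a plane in $P\oplus\R n$. In this flat space consider the rotationally symmetric graph over $P$ with slope $-\tanh\vartheta(r)$, where
$$
\sinh\vartheta=\delta\,r\,(r^2+r_1^2)^{-d/2}\qquad(r\le1).
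$$
Its mean curvature vector is $r^{1-d}(r^{d-1}\sinh\vartheta)'>0$ times the future unit normal. Since $d\ge2$, it has a point with tangent plane $P'$ once $r_1$ is small. Continue it with slope $O(\delta)$ so that it is parallel to $P$ for $r\ge2$. Scale it by a small factor $t$, and place it in normal coordinates so that the point with tangent plane $P'$ is at $x$. Then join it to the given sheet at radius $\sqrt t$, by a $C^1$-small interpolation. For small $\delta$ and $t$, the new sheet is trapped on the scaled disc $r\le1$ and lifts into ${\cal O}$ elsewhere. By (B), it lifts into ${\cal O}$ everywhere.

The relation between $P$ and $P'$ is symmetric. Finite chains of such moves reach a neighbourhood of $P$, because timelike vectors span $P^\perp$. By connectedness they reach all planes at $x$. Thus ${\cal O}$ contains all planes over $\Omega'$.

Now take a trapped disc with boundary in $\Omega'$. Extend it slightly and thicken it in a spacelike normal direction. The rounded boundary of the resulting thin slab is a sheet that contains the disc and is trapped except along its rim, which lies in $\Omega'$. By (B), the disc lies in $\Omega'$. Hence $\Omega'=\Omega$, which proves (C).

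The forces of all families form a convex cone ${\cal C}$ in the space of smooth compactly supported normal fields. By (A) and (C), $J_0$ is an algebraically interior point of ${\cal C}$. Suppose that $-J_0$ is the force of some family. Add to it an auxiliary family whose free set contains its loaded set, $\Ld_0$ and an arbitrarily chosen plane. Proposition \ref{glue} then gives the first alternative.

Otherwise, the Hahn--Banach theorem gives a linear functional $b$ with $b\ge0$ on ${\cal C}$ and $b(J_0)=1$. By (A), $b$ is bounded in the uniform norm on fields with a given compact support. So it is a measure on $Y$ with values in the normal bundle. Taking $F=H-tn^\perp$, with $n$ a future timelike vector field, and letting $t\to0$ or $t\to\infty$, we find for every family
\be
b(J_H)\ge0,\qquad b(\rho\,n^\perp)\le0, \label{signs}
\ee
where $J_H$ is the image of $Hw\,\eta_a\,da$.

Fix a local orthonormal frame and a sheet $X_0$ in Minkowski space. Apply (\ref{signs}) to the sheets $\exp_x(r\Lambda X_0)$, where the parameters are the point $x$ and the Lorentz transformation $\Lambda$, and the weight is $w_1(x)w_2(\Lambda)$. Multiplying the first inequality by $r^{1-d}$ and letting $r\to0$, we get $\int_{X_0}\tilde b\cdot H\,\eta\ge0$ for the smooth field
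$$
\tilde b(P)=\int w_1(x)\,w_2(\Lambda)\,\Lambda^{-1}b(x,\Lambda P)\,dx\,d\Lambda .
$$
The sheet $-X_0$ has the same tangent planes and the opposite mean curvature, so equality holds. By Lemma \ref{flat}, $\tilde b$ lies in the finite-dimensional space of fields $P\mapsto\xi^\perp$. Let $w_2$ concentrate at the identity. As $w_1$ is arbitrary, we conclude that $b=\xi^\perp$ for a vector-valued measure $\xi$ on $\Omega$. It does not vanish on $U'$, because $b(J_0)=1$.

Use the same sheets again, now multiplying by $r^{-d}$ before letting $r\to0$ and concentrating $w_2$. With the frame adapted to $n$ and $X_0$ orthogonal to $n$, the second inequality in (\ref{signs}) gives $\xi\cdot n\le0$. So $\xi$ is future causal. By (\ref{var}), the first inequality says that the contraction of $\nabla\xi$ with $\int_{X_0}\Pi_P\,\eta$ is non-negative. Letting $X_0$ flatten to a doubly covered disc, we obtain $\trc_P\nabla\xi\ge0$ for every plane $P$ that is constant in the frame. The frame was arbitrary.\fin

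We now describe the measures that are trapped on average. Let $\K\subset Y$ be compact, let $\varepsilon>0$, and let $\Gamma$ be a compact set of non-zero future causal vectors. We call $\Gamma$ {\em admissible} if there is a smooth function $\tau$ on $\V$ with $d\tau>0$ on the null members of $\Gamma$. This is no restriction if all members are timelike. A {\em balanced pair} consists of finite non-negative measures $m\neq0$ on $\K$ and $\nu$ on an admissible $\Gamma$ such that
\be
\int_\K\left(\trc_P\nabla\xi-\varepsilon\,\xi\cdot u\right)dm=\int_\Gamma\xi\cdot v\,d\nu(v) \label{bal}
\ee
for all smooth $\xi$. Its {\em support} $A$ is the projection to $\V$ of $\supp m$. Testing (\ref{bal}) with multiples of $u$ shows that $\nu$ is carried by vectors based in $A$. By (\ref{var}), every closed trapped $d$-submanifold is the support of a balanced pair.

The next lemma combines a maximum principle, analogous to the Riemannian one in \cite{W2}, with the following case of the theorem on sums \cite[Theorem 3.2]{CIL}. Let $A,Z\subset\R^D$ be locally compact, and let $\Psi$ be a smooth function whose restriction to $A\times Z$ has a local minimum at $(x_0,z_0)$, where its Hessian is ${\sf M}$. Then for each $\delta>0$ there are symmetric matrices with ${\rm diag}({\sf X},{\sf Z})\le{\sf M}+\delta{\sf M}^2$ and the following property. The triple $(x_0,d_x\Psi,{\sf X})$ is a limit of second order jets of smooth functions at points where their restrictions to $A$ have a strict local minimum. The same holds for $(z_0,d_z\Psi,{\sf Z})$ and $Z$.

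\begin{lemma}
\label{concave}
Let $A$ be the support of a balanced pair, and $A_s$ its image under the flow $\theta_s$ of $u$. For small $s>0$, the hull of $U=\{\dist(\cdot,A_s)<s/4\}$ contains $\{\dist(\cdot,A_s)<2s\}$.
\end{lemma}
\proof Let $Z$ be the complement of the hull. We first record one property of each of the sets $A$ and $Z$.

Suppose that $f|_A$ has a strict local minimum $0$ at $x$, and that $df>0$ on the members of $\Gamma$ based at $x$. Then there is a plane $P\in\K$ at $x$ with
\be
df|_P=0,\qquad\trc_P\nabla\nabla f\ge\varepsilon\,df(u). \label{Aside}
\ee
To see this, put $\xi=\chi(f)\nabla f$ near $x$, where $\chi(t)=\exp(-1/(\delta-t))$ for $t<\delta$ and $\chi(t)=0$ otherwise. For small $\delta$ this field can be cut off without changing it near the points of $A$ close to $x$, so that it vanishes near the rest of $A$. The right-hand side of (\ref{bal}) is non-negative. The integrand on the left is at most
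$$
\chi(f)\Big(-\delta^{-2}\sum_Adf(e_A)^2+\trc_P\nabla\nabla f-\varepsilon\,df(u)\Big).
$$
If (\ref{Aside}) had no solution, compactness of $\K$ would make the bracket negative near $x$ for small $\delta$, a contradiction.

Suppose instead that $f|_Z$ has a local minimum at $z$, with $df\neq0$. Then
\be
\trc_P\nabla\nabla f\ge df(H)\quad\mbox{for all trapped pairs at $z$ with $df|_P=0$.} \label{Zside}
\ee
Otherwise take a disc tangent to $P$ with mean curvature $H$ at $z$. The Hessian of $f$ on it is $\nabla\nabla f|_P-df(K)$, and the trace-free part of $K$ can be chosen to make this negative definite. A small such disc is trapped and has its boundary outside $Z$, but it contains $z$. This contradicts the definition of the hull.

Both properties pass to limits of jets, provided that the limit satisfies the same open condition on $df$. Letting $H$ be large in (\ref{Zside}), and using that $\ker df$ always contains a plane, we see that $\nabla f$ is future causal. Letting $H$ be small, we get $\trc_P\nabla\nabla f\ge0$ for all planes $P\subset\ker df$.

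Assume now that $Z$ meets $\{\dist(\cdot,A_s)<2s\}$. Let $M$ be a constant, fixed below independently of $s$. Minimize $\dist(\theta_sx,z)\,e^{M\tau(x)}$ over $A\times Z$. For small $s$ the minimum is attained at some $(x_0,z_0)$, and $r=\dist(\theta_sx_0,z_0)$ satisfies $s/4\le r\le C_Ms$. Thus
$$
\Psi(x,z)=\dist(\theta_sx,z)-r\,e^{M(\tau(x_0)-\tau(x))}
$$
has a minimum on $A\times Z$ at this point. We work in a chart from a fixed finite atlas. The covectors $p=d_x\Psi$ and $q=d_z\Psi$ satisfy $|q|=1$ and
\be
p=-q+Mr\,d\tau+O(r), \label{pq}
\ee
with a constant independent of $M$. As a function of $x$ and $\zeta=z-\theta_sx$, the distance has derivatives $\partial_\zeta^k\partial_x^l$ of order $|\zeta|^{1-k}$. Hence the Hessian of $\Psi$ is $O(r)$ on pairs $(e,e')$ with $e$ bounded and $e'-e=O(r)$. From here on, constants may depend on $M$.

Apply the theorem on sums, with $\delta\|{\sf M}\|^2\le r$. By the property of $Z$, the vector dual to $q$ is future causal. So $-q(v)\ge-Cr$ for all $v\in\Gamma$ at $x_0$, with $C$ independent of $M$. Outside any neighbourhood of the null members of $\Gamma$, $-q(v)$ is bounded below by a positive constant for small $s$. In a suitable such neighbourhood, the same is true of $d\tau(v)$. By (\ref{pq}), we can therefore fix $M$ so that $p>0$ on $\Gamma$ at $x_0$ for small $s$. Moreover $p(u)\ge1/2$, since $-q(u)\ge1/\sqrt2$.

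Now (\ref{Aside}) gives a plane $P\in\K$ in $\ker p$, with orthonormal basis $e_A$. By (\ref{pq}) there is a plane $P'\subset\ker q$ at $z_0$ with orthonormal basis $e'_A=e_A+O(r)$. Add the inequalities for $P$ and $P'$. The Christoffel terms cancel up to $O(r)$ because $p+q=O(r)$, and we obtain
$$
\varepsilon/2\le\sum_A\left({\sf X}(e_A,e_A)+{\sf Z}(e'_A,e'_A)\right)+O(r)\le O(r).
$$
This is false for small $s$.\fin

The following lemma is the argument of \cite{MS} with both the submanifold and the vector field replaced by measures. Its second step is a commutator estimate in the spirit of \cite{Am}.

\begin{lemma}
\label{vanish}
Let $\xi$ be a non-contracting field on an open set $\Omega$ that contains the support $A$ of a balanced pair. Then $\xi=0$ on $I^+(A,\Omega)$.
\end{lemma}
\proof {\em Boundedness.} The tensors $\Pi_P$ span the symmetric tensors, so the symmetric part $\sigma$ of $\nabla\xi$ is a measure. At almost every point its density with respect to $|\sigma|$ has non-negative trace on all planes. Boosting a plane shows that it is also non-negative on null vectors.

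Put $E=-\xi\cdot u$, which controls $|\xi|$. Let $k$ be a short future null vector field with constant components in a local orthonormal frame, and let $\Theta_k(x)=\exp_x(-k)$. Integrating the inequality for $\sigma$ along these null geodesics gives, as measures,
\be
-\xi\cdot k\le C\,|k|\,E\circ\Theta_k . \label{null}
\ee
Average over $k$ with a smooth weight on a piece of the null cone. The mean of $k$ is timelike, so $E$ is bounded by a multiple of the average of $E\circ\Theta_k$. Do this twice, with disjoint sets of directions. The map $(k,k')\mapsto\Theta_{k'}\Theta_k(x)$ is then a submersion, so the double average is a smooth function of $x$. Hence $\xi$ is a locally bounded function.

{\em Vanishing on $A$.} Let $\phi_a$ be a smooth family of diffeomorphisms of $\Omega$, with $\phi_0$ the identity and $a\mapsto\phi_a(x)$ a submersion for $x\in A$ and small $a$. Let $\psi(a)\ge0$ be a bump function with $\psi(0)>0$. Regarding $\xi$ as a one-form, put
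$$
\xi_\delta=\int\phi_{\delta a}^*\xi\;\psi(a)\,da,\qquad\xi^j_\delta=\int\phi_{\delta a}^*\xi\;a_j\psi(a)\,da .
$$
These one-forms are smooth near $A$, of size $O(1)$, with derivatives $O(1/\delta)$. Pulling back $\nabla\xi$ commutes with $\nabla$ up to $O(\delta)$, as $\xi$ is bounded. The tensor $\Pi$ of the plane $\phi_{\delta a*}P$ is the push-forward of
$$
\Pi_P+\delta\sum_ja_jB_j(P)+O(\delta^2),
$$
where $B_j(P)$ is a symmetric element of $P\otimes P$ and the remainder is smooth in $a$. Since $\xi$ is non-contracting, we obtain uniformly for $P\in\supp m$
\be
\trc_P\nabla\xi_\delta+\delta\sum_jB_j^{\mu\nu}(P)\nabla_\mu\xi^j_{\delta\nu}\ge-O(\delta). \label{comm}
\ee

We claim that $\delta\int B^{\mu\nu}\nabla_\mu\xi^j_{\delta\nu}\,dm\to0$ for $B=B_j$. Only the average $\bar B(x)$ of $B$ over the planes at $x$ matters, and the expression is bounded by a constant times the $L^1$ norm of $\bar B$. Let $\bar\Pi(x)$ be the average of $\Pi_P$. If $\bar B^{\mu\nu}=\bar\Pi^{\mu\lambda}c_\lambda{}^\nu$ with $c$ smooth, the claim follows by applying (\ref{bal}) to $c\,\xi^j_\delta$. In general, $\bar\Pi(x)$ is an average of positive semi-definite tensors, so its range contains almost every $P$ at $x$. Therefore $\bar B=\bar\Pi c$ with $c$ measurable. Truncating and smoothing $c$ approximates $\bar B$ in $L^1$, and the claim follows.

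By (\ref{comm}), $\int\trc_P\nabla\xi_\delta\,dm\ge-o(1)$. On the other hand, $\xi$ is bounded and future causal, so (\ref{bal}) shows that this integral is at most $-\varepsilon\int\!\!\int E\circ\phi_{\delta a}\,\psi\,da\,dm+O(\delta)$. Consequently the mean of $E$ over the ball $B(x,\delta)$ tends to zero in $L^1(m)$.

Given a sequence $\delta_n\to0$, call $x$ a {\em zero point} if the mean of $E$ over $B(x,l\delta_n)$ tends to zero for every positive integer $l$. By a diagonal argument we can fix the sequence so that $m$-almost every point is a zero point. In particular, zero points are dense in $A$.

{\em Spacelike pairs in $A$.} Take normal coordinates $(t,{\bf x})$ at $x_0\in A$. Near $x_0$, the vectors in the planes of $\K$ satisfy $|e^t|\le v_0|e^{\bf x}|$ for some $v_0<1$. Fix $L\in(1,1/v_0)$. We show that there are pairs of points of $A$ with $|\Delta{\bf x}|>L|\Delta t|$ arbitrarily near $x_0$.

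If not, $A$ lies locally on an $L$-Lipschitz curve ${\bf x}={\bf c}(t)$. Take smooth $L$-Lipschitz curves ${\bf c}_\delta$ within $\delta$ of ${\bf c}$. Apply (\ref{bal}) to the one-form $\chi\,({\bf x}-{\bf c}_\delta(t))\cdot d{\bf x}$, where $\chi\ge0$ is a cutoff with $\chi(x_0)>0$. This form is $O(\delta)$ on $A$, so we get
$$
(1-Lv_0)\int\chi\sum_A|e_A^{\bf x}|^2\,dm\le O(\delta).
$$
Letting $\delta\to0$ gives a contradiction. By density, the pairs may be taken to consist of zero points.

{\em Propagation.} The sum of two independent future null vectors is timelike. So (\ref{null}) implies the following rule: a point is a zero point if two short past null geodesics leave it in different directions and end at zero points.

Rescale about a very close pair as above. Up to a bounded Lorentz transformation, the picture converges to Minkowski space, with coordinates $(t,x,{\bf y})$ and the pair at $(0,\pm1,{\bf 0})$. The two future light cones meet transversally in the hyperboloid $x=0$, $t=(1+|{\bf y}|^2)^{1/2}$. The past light cone of $(2,0,{\bf 0})$ cuts this transversally in the sphere $|{\bf y}|=3/4$. These transversal intersections persist before the limit and when the last vertex is moved slightly. Applying the rule twice, we find open sets of zero points arbitrarily near $x_0$.

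By the rule again, the interior of the set of zero points is preserved along future null geodesics. Chronologically related points of $\Omega$ can be joined by broken null geodesics, so every point of $I^+(x_0,\Omega)$ is a zero point. Lebesgue's differentiation theorem gives $E=0$ almost everywhere there.\fin

\begin{prop}
\label{exist}
The support of a balanced pair lies in the closure of the union of all closed trapped $d$-submanifolds.
\end{prop}
\proof Let $U$ be as in Lemma \ref{concave}, and put $\Omega=\hull(U)$ and $U'=\{\dist(\cdot,A_s)<s/2\}$. By that lemma, $\Omega$ contains $A$ and $U'$. In Minkowski space, the Euclidean ball of radius $1/2$ about a unit time translate of the origin has its closure in the chronological future of the origin. Hence $U'\subset I^+(A,\Omega)$ for small $s$. Lemma \ref{vanish} therefore excludes the second alternative of Proposition \ref{alt}.\fin

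The converse theorem can now be stated and proved.

\begin{theorem}
\label{main}
Let $2\le d\le D-2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(\V,g)$ contains no closed future trapped immersed submanifold of dimension $d$.
\item[(b)] For every compact set of trapped pairs there is a smooth vector field $\xi$ such that $\trc_P\nabla\xi>\xi\cdot H$ on that set.
\end{enumerate}
If $(\V,g)$ is stably causal, they are also equivalent to the following.
\begin{enumerate}
\item[(c)] For every compact set $\K$ of spacelike $d$-planes and every $\varepsilon>0$ there is a smooth future timelike vector field $\xi$ such that $\trc_P\nabla\xi>-\varepsilon\,|\xi\cdot u|$ for all $P\in\K$.
\end{enumerate}
\end{theorem}
\proof Formula (\ref{var}) shows that (b) implies (a). Given a compact set of trapped pairs, choose $\varepsilon$ so that all the vectors $H-\varepsilon u$ are future timelike. Then $\varepsilon\,\xi\cdot u>\xi\cdot H$ for future timelike $\xi$. Hence (c) implies (b), in any spacetime.

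For the converse implications we prove slightly more. Let $N$ be an open set met by no closed trapped $d$-submanifold, and let $\chi\ge0$ be a continuous function vanishing outside $N$. We claim that for any $\K$, any $\varepsilon$ and any admissible $\Gamma$ there is a smooth $\xi$ with
\be
\trc_P\nabla\xi-\varepsilon\,\xi\cdot u>\chi-1\ \mbox{ on }\K,\qquad-\xi\cdot v>0\ \mbox{ on }\Gamma. \label{sep}
\ee
If not, an affine subspace of the continuous functions on the disjoint union of $\K$ and $\Gamma$ misses the open cone of positive functions. The Hahn--Banach and Riesz theorems give non-negative measures $m$ and $\nu$, not both zero, that satisfy (\ref{bal}) and $\int(\chi-1)\,dm\ge0$. Taking $\xi=u$ shows that $m\neq0$. So this is a balanced pair whose support meets $N$, in contradiction with Proposition \ref{exist}.

Assume (a), and take $N=\V$ and $\chi=1$. To obtain (b), let $\K$ consist of the planes of the given pairs, and $\Gamma$ of the timelike vectors $H-\varepsilon u$. To obtain (c), let $\Gamma$ consist of all future causal vectors of norm one at the base points of $\K$. This set is admissible, since a stably causal spacetime has a smooth function with past timelike gradient \cite{BeS}. The field in (\ref{sep}) is then future timelike near the base points of $\K$. Away from them we interpolate with $u$.\fin

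{\bf Remarks}
\begin{itemize}
\item A timelike Killing vector satisfies (c), and so do the timelike fields of \cite{ARS} with ${\pounds}_\xi g\geq 0$ on spacelike vectors. Dotti's criterion \cite{D1,D2} assumes a function $f$ with non-zero future causal gradient such that $\trc_P\nabla\nabla f\ge0$ on the planes tangent to its level sets. In that case $\xi=e^{\lambda f}\nabla f$ satisfies (b) for large $\lambda$. Theorem \ref{main} shows that any further obstruction, whatever its origin, must also imply (b).
\item The $\varepsilon$ in (c) cannot be removed, even if the inequality is made non-strict. Consider the region $r>M/2$ of extremal Reissner--Nordstr\"om spacetime in ingoing coordinates. It is stably causal and has a nowhere zero causal Killing vector, so (a) holds. But the horizon spheres have non-zero future null $H$. By (\ref{var}), no future timelike field has $\trc_P\nabla\xi\ge0$ along one of them. The same example shows that marginally trapped submanifolds, which are also excluded in \cite{MS}, cannot be added to (a).
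\item If a compact group acts by isometries preserving the time orientation, we may take $u$ and the compact sets invariant and average $\xi$. The fields in (b) and (c) can thus be chosen invariant. In spherical symmetry the existence of closed trapped surfaces of arbitrary shape is therefore decided by vector fields on the two-dimensional quotient.
\end{itemize}

Closed trapped surfaces can enter regions that contain none of them entirely, even flat ones \cite{BS}. The same proof tells exactly which regions they avoid.

\begin{theorem}
\label{local}
Let $2\le d\le D-2$ and let $N\subset\V$ be open. No closed future trapped $d$-submanifold of $\V$ meets $N$ if and only if, for every compact set of trapped pairs and every continuous $\chi\ge0$ vanishing outside $N$, there is a smooth vector field with
$$
\trc_P\nabla\xi-\xi\cdot H>\chi-1
$$
on that set. In a stably causal spacetime $\xi$ can be taken future timelike.
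\end{theorem}
\proof Necessity follows from (\ref{sep}), with $\varepsilon$ so small that the vectors $H-\varepsilon u$ are future timelike and with either of the above choices of $\Gamma$. If a closed trapped $S$ meets $N$, choose $\chi$ with $\int_S(\chi-1)\,\eta>0$. The inequality on the pairs of $S$ then contradicts (\ref{var}).\fin

Proposition \ref{exist} also produces trapped submanifolds where no candidate is in sight.

\begin{coro}
\label{lower}
Let $S$ be a closed future trapped submanifold of dimension $d'\le D-1$, and let $2\le d<d'$. Every neighbourhood of $S$ contains closed future trapped $d$-submanifolds, and these pass arbitrarily close to any given point of $S$. In particular, if $D\ge4$, every neighbourhood of a closed spacelike hypersurface with everywhere negative expansion contains closed future trapped surfaces.
\end{coro}
\proof Regard the neighbourhood as the spacetime. Let $m$ be the volume measure of $S$ times the invariant probability measure on the $d$-planes tangent to $S$ at each point. The mean of $\Pi_P$ is $d/d'$ times the projector onto $TS$. So the first variation formula for $S$ gives (\ref{bal}), with $\nu$ the distribution of $v=(d/d')H-\varepsilon u$. These vectors are future timelike for small $\varepsilon$, and Proposition \ref{exist} applies.\fin

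{\bf Remarks}
\begin{itemize}
\item Galloway and Ling \cite{GL} obtain trapped surfaces from minimal surfaces in a closed slice whose second fundamental form is definite. Corollary \ref{lower} needs only the sign of its trace, and makes no topological assumption. The surfaces need not lie in the slice.
\item Dotti has conjectured that closed trapped submanifolds of any codimension greater than one stay out of the domain of outer communications \cite{D2}. For immersed submanifolds of dimension at least two, Corollary \ref{lower} shows that it is enough to consider surfaces.
\end{itemize}

Several questions are left open. The most relevant is whether the double points can be removed when $d=2$ and $D=4$, so that (b) would also characterize the absence of imbedded closed trapped surfaces. Our construction gives no bound on the genus, and it would be interesting to have a criterion for trapped spheres. We do not know whether stable causality is needed for (c). Finally, the necks require $d\ge2$ and a spacelike normal direction, so that trapped loops and the existence of contracting hypersurfaces call for different arguments.

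\end{document}
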